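\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\sll}{\mathfrak{sl}}

\begin{document}

\title{\Large\bf Eigenspaces of the transfer matrix associated with\\[0.2em]
the trigonometric $R$-matrix at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
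We determine the eigenspaces of the transfer matrix of the XXZ chain for
arbitrary twist and anisotropy, including roots of unity. Their dimensions are
binomial coefficients, found from the polynomial solutions of two Baxter equations.
We then prove the Fabricius--McCoy conjecture: in the sectors with loop
algebra symmetry, each eigenspace of the Hermitian chain is an irreducible module, and
its Drinfeld polynomial has simple real roots.
\end{abstract}

\section{Introduction}

Ko\v{z}i\'{c} and Molev~\cite{km} described the center, at the critical level, of the
quantum vertex algebra attached to the trigonometric $R$-matrix of $\mathfrak{gl}_n$.
Its generators are traces of products of $L$-operators. In finite-dimensional
representations such traces become the transfer matrices of the XXZ spin chain;
see \cite{rs,de}. The problem behind this construction is to find how the resulting
commutative algebra decomposes a representation.

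For $q$ not a root of unity, the eigenvalues are expressed through Baxter
polynomials~\cite{fh}, and solutions of the Bethe equations are encoded by
$q$-opers~\cite{fksz}. For $n=2$, completeness of the Bethe ansatz was
proved for generic twist in~\cite{tv}, and for the periodic rational chain in \cite{mtv,t18}.

At roots of unity the problem is different, and it has remained open even for $n=2$.
Baxter~\cite{b73} found that the spectrum becomes degenerate.
Deguchi, Fabricius and McCoy~\cite{dfm} discovered that the loop algebra of $\sll_2$
commutes with the transfer matrix in the sectors where $S^z$ is divisible by the order
of $q^2$. Fabricius and McCoy~\cite{fm1,fm2} showed that the Bethe equations no longer
determine the eigenvectors, and proposed a formula for the Drinfeld polynomials
of the multiplets. Their numerical work led to the conjecture that these polynomials
have simple roots, and that each eigenspace is a single irreducible multiplet,
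whose dimension is thus a power of two.
Deguchi~\cite{d} proved that regular Bethe vectors are highest weight vectors with the
predicted polynomial, and showed that they can generate reducible modules
for special inhomogeneous chains. Completeness, and the degeneracies in the other sectors,
were studied in \cite{b02,t05,mlp}. To our knowledge, neither the exact multiplicities nor the
simplicity of the roots has been proved.

In this paper we solve these problems. Theorem~\ref{thm:mult} describes all eigenspaces of the
chain of spin $\la/2$, in every sector and for every twist.
The only restriction is that $q^{2j}$ is not a ratio of two inhomogeneities for $1\leqslant j\leqslant\la$,
so the homogeneous chain is included. An eigenvalue gives two Baxter equations, related by
reversal of the spins. If their spaces of polynomial solutions of the appropriate degrees
have dimensions $r+1$ and $r'+1$, then the eigenspace is an exterior power of dimension
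\[
\binom{r+r'}{r}.
\]
It follows that the eigenspaces are lines if $q$ is not a root of unity, and
that at roots of unity they form multiplets of dimension $2^d$ in all sectors (Corollary~\ref{cor:mult}).
Theorem~\ref{thm:fm} proves the Fabricius--McCoy conjecture, and
Corollary~\ref{cor:compl} is the resulting completeness theorem for the Bethe ansatz.
These results cover the spin $1/2$ chain at all roots of unity with $q^2\ne1$.
They also cover the higher spin Hermitian chains, including the one which
underlies the superintegrable chiral Potts model~\cite{nd}. We do not treat $n>2$.

Our starting point is the observation of Belliard and Slavnov~\cite{bs} that scalar products with
Bethe vectors satisfy a linear system. We read this system as a divisibility condition in an
exterior algebra, and solve it together with the conditions which single out the scalar products
among symmetric polynomials. For $r=0$ the solution is Slavnov's determinant~\cite{s}.

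\section{Transfer matrices and symmetric polynomials}

Fix positive integers $\la,N$ and nonzero complex numbers $q,\xi_1,\dots,\xi_N$.
Set $p=q^2$, $\La=\la N$ and $[j]=(q^j-q^{-j})/(q-q^{-1})$, and fix $q^{1/2}$.
We assume throughout that
\begin{equation}\label{hyp}
\xi_s\ne p^j\xi_{s'}\qquad\text{for all $s,s'$ and }1\leqslant j\leqslant\la .
\end{equation}
The case $s=s'$ says that $p^j\ne1$ for these $j$. The $\xi_s$ may coincide. Put
\[
P(z)=\prod_{s=1}^N(z-\xi_s).
\]

Let $V$ have the basis $v_0,\dots,v_\la$, with the operators
\[
Kv_j=q^{\la/2-j}v_j,\qquad Fv_j=v_{j+1},\qquad Ev_j=[j][\la-j+1]v_{j-1},
\]
where $v_{-1}=v_{\la+1}=0$. Set $W=V^{\ot N}$ and $\Omega=v_0^{\ot N}$.
For $0\leqslant k\leqslant\La$, let $W_k$ be the span of the vectors
$v_{j_1}\ot\dots\ot v_{j_N}$ with $j_1+\dots+j_N=k$. The matrix
\[
L_s(z)=\begin{pmatrix}
q^{\la/2}zK-q^{-\la/2}\xi_sK^{-1}&(q-q^{-1})\,\xi_sF\\[0.2em]
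(q-q^{-1})\,zE&q^{\la/2}zK^{-1}-q^{-\la/2}\xi_sK\end{pmatrix}
\]
has entries acting on the $s$-th factor of $W$. For $\la=1$ it is the two-parameter $R$-matrix of
\cite{km} with $n=2$, in multiplicative variables and with $q$ replaced by $q^{-1}$. Write
\[
L_1(z)\cdots L_N(z)=\begin{pmatrix}A(z)&B(z)\\C(z)&D(z)\end{pmatrix}.
\]
The operator $B(z)$ maps $W_k$ to $W_{k+1}$ and has degree at most $N-1$ in $z$. We have
$A(z)\Omega=q^{-\La}P(p^\la z)\Omega$ and $D(z)\Omega=P(z)\Omega$.
The $RLL$ relation gives $B(z)B(x)=B(x)B(z)$ and
\begin{equation}\label{AB}
\begin{aligned}
(x-z)A(z)B(x)&=(qx-q^{-1}z)B(x)A(z)-(q-q^{-1})\,z\,B(z)A(x),\\
(z-x)D(z)B(x)&=(qz-q^{-1}x)B(x)D(z)-(q-q^{-1})\,z\,B(z)D(x).
\end{aligned}
\end{equation}
For $\nu\in\CC^\times$ define the {\em transfer matrix} by
\[
T_\nu(z)=q^{\La-k}A(z)+\nu q^kD(z)\qquad\text{on}\quad W_k.
\]
It is a multiple of $A(z)+\kappa D(z)$, where $\kappa=\nu q^{2k-\La}$ is the usual twist,
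so its coefficients commute. By an eigenvector we mean a joint eigenvector of the coefficients.
Its eigenvalue is a polynomial $t(z)$.

To each $\phi\in W_k^*$ we attach the symmetric polynomial
\[
\psi_\phi(x_1,\dots,x_k)=\phi\big(B(x_1)\cdots B(x_k)\Omega\big).
\]
Let $\Wc_k(P)$ be the space of symmetric polynomials $\psi$ in $k$ variables, of degree less than $N$
in each, which satisfy the {\em wheel condition}
\begin{equation}\label{wheel}
P(z)\quad\text{divides}\quad\psi(z,z/p,\dots,z/p^\la,x_{\la+2},\dots,x_k).
\end{equation}
The condition is void for $k\leqslant\la$. Realizations of this kind are well known, and the
filtration in the next proof follows \cite{fs}.

\begin{prop}\label{prop:poly}
The map $\phi\mapsto\psi_\phi$ is an isomorphism $W_k^*\to\Wc_k(P)$.
\end{prop}

\begin{proof}
Write $W=V\ot W'$ and $\xi=\xi_1$, and mark by primes the objects attached to $W'$. Then
\begin{equation}\label{Bsplit}
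B(x)(v_j\ot u)=(q^{\la-j}x-q^{j-\la}\xi)\,v_j\ot B'(x)u+(q-q^{-1})\,\xi\,v_{j+1}\ot D'(x)u.
\end{equation}
By \eqref{hyp}, the operator $B(\xi p^{j-\la})$ sends $v_j\ot\Omega'$ to a nonzero multiple of
$v_{j+1}\ot\Omega'$ if $j<\la$, and to zero if $j=\la$.
So the span of all vectors $B(x_1)\cdots B(x_k)\Omega$, $k\geqslant0$, contains each $v_j\ot\Omega'$.
By \eqref{Bsplit}, induction on $N$ and descending induction on $j$, it contains each $v_j\ot W'$.
Hence the map is injective.

We have also shown that $B(z)B(z/p)\cdots B(z/p^\la)\Omega$ vanishes at $z=\xi_1$.
For generic parameters, a permutation of the $\xi_s$ gives an isomorphic module over the $RLL$ algebra, so
the vector vanishes at every $\xi_s$. It is therefore divisible by $P(z)$ for generic,
and hence for all, parameters. Thus $\psi_\phi\in\Wc_k(P)$.

It remains to bound $\dim\Wc_k(P)$. Let $\Wc^{(j)}$ consist of the $\psi\in\Wc_k(P)$ which vanish
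when the first $j$ variables are set to $\xi,\xi/p,\dots,\xi/p^{j-1}$. We take $\Wc^{(j)}=\Wc_k(P)$ for $j>k$.
Then $\Wc^{(0)}=0$ and $\Wc^{(\la+1)}=\Wc_k(P)$. For $\psi\in\Wc^{(j+1)}$ with $j\leqslant\la$ we have
\[
\psi(\xi,\dots,\xi/p^{j-1},x_{j+1},\dots,x_k)=\psi'(x_{j+1},\dots,x_k)\prod_{i>j}(x_i-\xi/p^j),
\]
where $\psi'$ has degree less than $N-1$ in each variable.
By \eqref{hyp}, the greatest common divisor of $P(z)$ and $\prod_{i=0}^\la(z/p^i-\xi/p^j)$ is $z-\xi$.
So $\psi'\in\Wc_{k-j}(P')$ with $P'=P/(z-\xi)$, and $\Wc^{(j+1)}/\Wc^{(j)}$ embeds in this space.
Induction on $N$, starting from $N=0$, gives
$\dim\Wc_k(P)\leqslant\sum_{j=0}^\la\dim W'_{k-j}=\dim W_k$.
\end{proof}

Identify $\bigwedge^k\CC[z]$ with the skew-symmetric polynomials in $k$ variables by
$h_1\wedge\dots\wedge h_k=\det[h_i(x_j)]$. Set
\[
\Psi_\phi=\psi_\phi\cdot x_1\cdots x_k\prod_{i<j}(x_j-x_i),\qquad
\Cc_k=\mathrm{span}\,(z,z^2,\dots,z^{N+k-1}).
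\]
The multiplication used here identifies the symmetric polynomials of degree less than $N$
in each variable with $\bigwedge^k\Cc_k$.
Given a polynomial $t(z)$, introduce two {\em Baxter operators} on $\CC[z]$:
\begin{align*}
\Tc f&=P(p^\la z)f(z/p)+\nu P(z)f(pz)-t(z)f(z),\\
\Tc' g&=\nu P(p^\la z)g(z/p)+P(z)g(pz)-t(z)g(z).
\end{align*}
We write $\CC[z]_{\leqslant k}$ for the space of polynomials of degree at most $k$.

\begin{prop}\label{prop:wedge}
An element $\phi\in W_k^*$ satisfies $\phi\,T_\nu(z)=t(z)\phi$ if and only if
\begin{equation}\label{wedge}
\Tc f\wedge\Psi_\phi=0\qquad\text{for all}\quad f\in\CC[z]_{\leqslant k}.
\end{equation}
\end{prop}

\begin{proof}
Take distinct nonzero $x_0,\dots,x_k$ and put
\[
G_j(z)=\prod_{i\ne j}(z-x_i),\qquad b_j=\prod_{i\ne j}B(x_i)\,\Omega.
\]
Move $A$ and $D$ to the right by \eqref{AB}, as in the
algebraic Bethe ansatz \cite[Ch.~VII]{kbi}. The wanted and unwanted terms combine into
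\[
\big(T_\nu(x_0)-t(x_0)\big)\,b_0=x_0\sum_{j=0}^k\frac{(\Tc G_0)(x_j)}{x_j\,G_j(x_j)}\;b_j .
\]
Apply $\phi$ and multiply by $x_1\cdots x_k\prod_{0\leqslant i<j\leqslant k}(x_j-x_i)$.
The right hand side becomes $\pm(\Tc G_0\wedge\Psi_\phi)(x_0,\dots,x_k)$.
The vectors $b_0$ span $W_k$, so \eqref{wedge} implies the eigenvalue equation.
Conversely, that equation and symmetry show that $\Tc G_j\wedge\Psi_\phi$ vanishes at
$(x_0,\dots,x_k)$ for every $j$. Since the $G_j$ form a basis of $\CC[z]_{\leqslant k}$,
we get \eqref{wedge}.
\end{proof}

\section{Multiplicities of the eigenvalues}

Let $J(z)=[J_{ij}]_{i,j=0}^\la$ be the tridiagonal matrix with
\[
J_{ii}=-t(z/p^i),\qquad J_{i,i+1}=P(p^{\la-i}z),\qquad J_{i,i-1}=\nu P(z/p^i).
\]
We call $t$ {\em admissible} for $W_k$ if $\deg t\leqslant N$,
\begin{equation}\label{adm}
t(0)=(1+\nu)P(0),\qquad\text{the coefficient of $z^N$ in $t$ is}\quad p^{\La-k}+\nu p^k,
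\end{equation}
and $P(z)$ divides $\det J(z)$. The last condition is the usual fusion relation.
For $\la=1$ it reads $t(z)t(z/p)\equiv\nu P(pz)P(z/p)$ modulo $P(z)$.
The other conditions together say exactly that $\Tc$ maps $\CC[z]_{\leqslant k}$ into $\Cc_k$.
Define $r,r'\geqslant-1$ by
\[
r+1=\dim\{f\in\CC[z]_{\leqslant k}\mid\Tc f=0\},\qquad
r'+1=\dim\{g\in\CC[z]_{\leqslant\La-k}\mid\Tc'g=0\}.
\]

\begin{thm}\label{thm:mult}
The eigenspace $\Ec_k(t)=\{\phi\in W_k^*\mid\phi\,T_\nu(z)=t(z)\phi\}$ is zero unless $t$ is
admissible. For admissible $t$ there is a vector space $H$ of dimension $r+r'$ such that
$\Ec_k(t)\cong\bigwedge^rH$. Thus $t$ is an eigenvalue if and only if it is admissible and
$r,r'\geqslant0$, and then
\[
\dim\Ec_k(t)=\binom{r+r'}{r}.
\]
\end{thm}

\begin{proof}
Set $\Rc=\CC[z]/(P)$ and $\Pi(z)=P(z)P(pz)\cdots P(p^\la z)$. The factors of $\Pi$ are coprime
by \eqref{hyp}. So the maps
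\[
\ep_i:\CC[z]\to\Rc,\qquad h\mapsto h(z/p^i),\qquad i=0,\dots,\la,
\]
identify $\CC[z]/(\Pi)$ with $\Rc^{\la+1}$. The operator $\Tc$ descends to this quotient,
where it acts by the matrix $J$. The entries $J_{i,i+1}$ are units of $\Rc$. Hence the span $U$ of
the last $\la$ columns of $J$ has a basis $u_0,\dots,u_{\la-1}$ with
$\ep_i(u_j)=\delta_{ij}$ for $i<\la$. It is the kernel of a unique functional
\[
\sigma=\ep_\la+\sum_{i<\la}c_i\,\ep_i,\qquad c_i\in\Rc.
\]
We have $\det J=0$ in $\Rc$ if and only if $\sigma J=0$, and then $U$ is the image of $J$. Put
\[
I=\Tc\big(\CC[z]_{\leqslant k}\big),\qquad \Kc=\Cc_k\cap\ker\sigma.
\]
We use the following fact: if a nonzero $\Psi\in\bigwedge^kX$ satisfies $h\wedge\Psi=0$,
then $h\in X$, and such vectors $h$ span a space of dimension at most $k$.

Suppose that $0\ne\Psi\in\bigwedge^k\Cc_k$ and $I\wedge\Psi=0$. Then $I\subset\Cc_k$.
We claim that the wheel condition holds if and only if $\Psi\in\bigwedge^k\Kc$,
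and that it implies $\det J=0$ in $\Rc$.

Let $k\geqslant\la$. Extend scalars to $\Rc$ and denote contractions by $\iota$.
The condition \eqref{wheel} says that $\iota_{\ep_\la}\cdots\iota_{\ep_0}\Psi=0$, and we may
replace $\ep_\la$ by $\sigma$ in it. The map $\Rc\ot\CC[z]_{\leqslant k}\to\Rc^{\la+1}$
is surjective, because the Vandermonde determinant of $z,\dots,z/p^\la$ is a unit. Hence the $u_j$ lift to
elements $\tilde u_j\in\Rc\ot I$. Since $\tilde u_j\wedge\Psi=0$,
\[
\Psi=\tilde u_0\wedge\dots\wedge\tilde u_{\la-1}\wedge\iota_{\ep_{\la-1}}\cdots\iota_{\ep_0}\Psi .
\]
As $\sigma(\tilde u_j)=0$, the wheel condition is equivalent to $\iota_\sigma\Psi=0$, that is,
to $\Psi\in\bigwedge^k\Kc$. This forces $I\subset\Kc$, and so $\sigma J=0$ by the same surjectivity.

Let $k<\la$. The wheel condition is void. Since $\dim I\leqslant k$, there is a nonzero
$f\in\CC[z]_{\leqslant k}$ with $\Tc f=0$. Evaluation at $\xi_s,\dots,\xi_s/p^\la$ is injective on
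$\CC[z]_{\leqslant k}$ for each $s$. Therefore the components $\ep_i(f)$ generate the unit ideal,
and $\det J=0$ in $\Rc$. Moreover $f$ is unique up to a scalar, as $J(\xi_s)$ has rank at least $\la$.
So $\dim I=k$ and $\Psi\in\bigwedge^kI\subset\bigwedge^k\Kc$. This proves the claim.

By Propositions \ref{prop:poly} and \ref{prop:wedge}, the space $\Ec_k(t)$ is thus zero
unless $t$ is admissible. For admissible $t$ we have $I\subset\Kc$ and $\dim I=k-r$, and
\begin{equation}\label{eig}
\Ec_k(t)\cong\Big\{\Psi\in\textstyle\bigwedge^k\Kc\ \Big|\ I\wedge\Psi=0\Big\}
\cong\bigwedge^{k-r}I\ot\bigwedge^rH,\qquad H=\Kc/I.
\end{equation}

To find $\dim H$, consider the nondegenerate form on $\CC[z]/(\Pi)$ given by
\[
\langle g,h\rangle=\sum_{\Pi(x)=0}\mathop{\mathrm{Res}}_{z=x}\frac{g(z)h(z)}{\Pi(z)}\,\frac{dz}z .
\]
The substitutions $z\mapsto p^{\pm1}z$ show that $\langle g,\Tc f\rangle=\langle\Tc'g,f\rangle$.
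By the residue theorem and a dimension count, the orthogonal complement of $\Cc_k$ is
$\CC[z]_{\leqslant\La-k}$. The cokernel of $\sigma:\Cc_k\to\Rc$ is the quotient of $\CC[z]/(\Pi)$ by
$\Cc_k$ and the image of $\Tc$. Its dual therefore consists of the $g\in\CC[z]_{\leqslant\La-k}$ such that
$\Pi$ divides $\Tc'g$. By \eqref{adm}, $\deg\Tc'g<N+\La-k\leqslant\deg\Pi$, so the condition is $\Tc'g=0$.
The cokernel thus has dimension $r'+1$, and
\[
\dim H=(N+k-1)-(N-r'-1)-(k-r)=r+r'.\qedhere
\]
\end{proof}

Let $\Delta(z)$ be the monic multiple of $P(z)P(pz)\cdots P(p^{\la-1}z)$. It has degree $\La$.
Set $\Wr(f,g)=\nu f(z)g(z/p)-f(z/p)g(z)$. For $u=\Wr(f,g)$ we have the identity
\begin{equation}\label{green}
g\,\Tc f-f\,\Tc'g=P(z)u(pz)-P(p^\la z)u(z).
\end{equation}

\begin{lem}\label{lem:wr}
The right hand side of \eqref{green} vanishes for a polynomial $u\in\CC[z]_{\leqslant\La}$ if and only if
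$u\in\CC\Delta$.
\end{lem}

\begin{proof}
It vanishes exactly when $u/\Delta$ is invariant under $z\mapsto pz$. The orbit of any zero of
$\Delta$ contains a point $\xi_s/p^\la$, which is not a zero by \eqref{hyp}.
So an invariant ratio has no poles in $\CC$, and it is constant for degree reasons.
\end{proof}

If $p$ is a root of unity, we denote its order by $\ell$ and put $w=z^\ell$.

\begin{cor}\label{cor:mult}
{\rm(i)} The eigenspaces in each $W_k^*$ are one-dimensional unless $p$ is a root of unity and
$\nu^\ell=1$.

{\rm(ii)} Let $p$ be a root of unity, and fix $\nu$, $t$ and a residue class modulo $\ell$.
The values of $k$ in the class with $\Ec_k(t)\ne0$, if there are any,
form a progression $k_0,k_0+\ell,\dots,k_0+d\ell$. The corresponding dimensions are
$\binom d0,\binom d1,\dots,\binom dd$.
\end{cor}

\begin{proof}
Suppose that $\dim\Ec_k(t)>1$, so that $r,r'\geqslant1$. Then $\Tc'g=0$ has a nonzero solution of
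degree less than $\La-k$. If $\Tc f=0$ and $\deg f\leqslant k$, then $\Wr(f,g)$ has
degree less than $\La$, and it vanishes by Lemma~\ref{lem:wr}. So $f/g$ is multiplied by $\nu$ under
$z\mapsto z/p$. As there are two independent $f$, this proves (i).
It also shows that any two such $f$ are proportional over $\CC(w)$. Hence they form the space
$Q\cdot\CC[w]_{\leqslant r}$, where $Q$ is a solution of least degree. The same holds for the solutions $g$.

Admissibility depends only on $k$ modulo $\ell$. The conditions $r\geqslant0$ and $r'\geqslant0$ bound $k$
from below and from above, which gives the progression. Let $k=k_0+j\ell$.
If $0<j<d$, then $r,r'\geqslant1$, since $\Tc$ and $\Tc'$ are $\CC[w]$-linear.
The description of the solutions then gives $r=j$ and $r'=d-j$. If $j=0$ or $j=d$, then $r,r'\geqslant1$ is impossible:
by the same description, $t$ would occur for both $k-\ell$ and $k+\ell$.
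\end{proof}

\section{Loop algebra symmetry}

From now on we work in the {\em Hermitian regime}:
\begin{equation}\label{herm}
|q|=1,\qquad p\ne1,\qquad \xi_s>0,\qquad [j][\la+1-j]>0\quad\text{for}\quad 1\leqslant j\leqslant\la.
\end{equation}
These conditions imply \eqref{hyp} and are open for $q$ on the unit circle.
The last one is void for $\la=1$, and it holds for $q=e^{\pi i/\ell}$ with any $\la<\ell$.

\subsection{The action of the loop algebra}

Introduce the operators
\begin{align*}
E_1&=\sum_s(K^{-1})^{\ot(s-1)}\ot E\ot K^{\ot(N-s)},&
E_0&=\sum_s\xi_s\,K^{\ot(s-1)}\ot F\ot(K^{-1})^{\ot(N-s)},\\
F_1&=\sum_s(K^{-1})^{\ot(s-1)}\ot F\ot K^{\ot(N-s)},&
F_0&=\sum_s\xi_s^{-1}K^{\ot(s-1)}\ot E\ot(K^{-1})^{\ot(N-s)}.
\end{align*}
They are the Chevalley generators of $\mathrm{U}_q(\widehat{\sll}_2)$ on $W$. In particular,
$[E_0,F_1]=[E_1,F_0]=0$, and $[E_1,F_1]=-[E_0,F_0]=[\La-2k]$ on $W_k$.
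The divided powers $E_i^{(m)}=E_i^m/[m]!$ and $F_i^{(m)}=F_i^m/[m]!$ are regular in $q$
under \eqref{herm}. The extreme coefficients of $B(z)$ are given by
\begin{equation}\label{beta}
\begin{gathered}
B(z)=\beta_0F_1+\dots+\beta_\infty E_0\,z^{N-1},\\
\beta_\infty=(q-q^{-1})\,q^{\la(N-1)/2},\qquad \beta_0=-(q-q^{-1})\,q^{-\la(N-1)/2}P(0).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:herm}
There is a positive definite Hermitian form on $W$, with the $W_k$ orthogonal, such that
$E_1^\dagger=E_0$, $F_1^\dagger=F_0$ and
$T_\nu(z)^\dagger=\bar\nu\,T_\nu(\bar z/p^\la)$ for $|\nu|=1$.
In particular, the coefficients of $T_\nu(z)$ are then commuting normal operators.
\end{lem}

\begin{proof}
On the $s$-th factor, take the $v_j$ orthogonal with
$\|v_j\|^2=\xi_s^{-j}\prod_{i=1}^j[i][\la+1-i]$. Then $K^\dagger=K^{-1}$ and $E^\dagger=\xi_sF$, which
gives the first two relations. The entrywise adjoint of $L_s(z)$ equals $q^\la XL_s(\bar z/p^\la)X^{-1}$
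for an antidiagonal scalar matrix $X$ which does not depend on $s$. Hence
$A(z)^\dagger=q^\La D(\bar z/p^\la)$ and $D(z)^\dagger=q^\La A(\bar z/p^\la)$.
\end{proof}

The leading coefficients of $A(z)$ and $D(z)$ on $W_j$ are $q^{\La-j}$ and $q^j$.
So the leading terms in $x$ of \eqref{AB} give
\[
\beta_\infty[T_\nu(z),E_0]=(q-q^{-1})\big(\nu q^{2j+1}-q^{2\La-2j-1}\big)\,zB(z)\qquad\text{on}\quad W_j.
\]
Summing over $j=k,\dots,k+m-1$, we get a relation of Pasquier--Saleur type \cite{ps}:
\begin{equation}\label{ps}
\beta_\infty[T_\nu(z),E_0^{(m)}]=(q-q^{-1})\,q^{2k+m}\big(\nu-p^{\La-2k-m}\big)\,zB(z)E_0^{(m-1)}
\qquad\text{on}\quad W_k.
\end{equation}

Now let $p$ have finite order $\ell$, and take $\nu=1$. Fix a residue class of $k$ modulo $\ell$ for which
$\ell$ divides $\La-2k$, and let $W^\circ$ be the sum of the $W_k$ over this class. On $W^\circ$ the
twist is $\kappa=q^{2k-\La}=\pm1$. The case $S^z=\La/2-k\equiv0\pmod\ell$ of the periodic chain is included.

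We recall the symmetry found in \cite{dfm}. By \eqref{ps}, $E_0^{(\ell)}$ commutes with $T_1(z)$ on $W^\circ$.
The same calculation with $x=0$ in \eqref{AB} applies to the operator equal to $q^{j-\La}A(z)+q^{-j}D(z)$ on $W_j$,
which is a fixed multiple of $T_1(z)$ on $W^\circ$. It shows that the commutator of this operator with
$F_1^{(\ell)}$ on $W_k$ has the factor $p^{2k+\ell-\La}-1=0$.
Taking adjoints, we find that all four operators $E_i^{(\ell)},F_i^{(\ell)}$ commute with $T_1(z)$ on $W^\circ$.

Let $h$ act on $W_k\subset W^\circ$ as $(\La-2k)/\ell$, and set $\varepsilon=q^{\ell^2}=\pm1$. For $a\in\mathbb{Z}$, the $q$-binomial
coefficient $\genfrac[]{0pt}{}{a\ell}{j}$ is zero for $0<j<\ell$, and equals $\varepsilon^{a-1}a$ for $j=\ell$.
The sign $\varepsilon^{h-1}$ is constant on $W^\circ$. Put
\[
e_i=E_i^{(\ell)},\qquad f_i=\varepsilon^{h-1}F_i^{(\ell)}.
\]
The commutation formula for divided powers \cite[23.1.3]{l} gives
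$[e_1,f_1]=-[e_0,f_0]=h$ and $[e_0,f_1]=[e_1,f_0]=0$. The Serre relations follow, as $W^\circ$ is
finite-dimensional. Thus $\sll_2[x,x^{-1}]$ acts on $W^\circ$, with $e,f,fx,ex^{-1}$ acting
as $e_1,f_1,e_0,f_0$. Since $e_i^n=\varepsilon^{n(n-1)/2}\,n!\,E_i^{(n\ell)}$, we also have
\begin{equation}\label{div}
e_1^ne_0^n/n!^2=E_1^{(n\ell)}E_0^{(n\ell)}.
\end{equation}

\subsection{The Fabricius--McCoy polynomial}

Let $t$ be an eigenvalue of $T_1(z)$ on $W^\circ$, and let $\Ec\subset W^\circ$ be its eigenspace.
By normality, $\Ec\cap W_k$ is dual to $\Ec_k(t)$. We now have $\Tc'=\Tc$. By \eqref{adm}, the coefficients of
$z^{N+j}$ and $z^j$ in $\Tc z^j$ are
\begin{equation}\label{ends}
p^k(p^{k-j}+p^{j-k}-2)\qquad\text{and}\qquad P(0)(p^j+p^{-j}-2).
\end{equation}
So every nonzero solution of $\Tc f=0$ has degree congruent to $k$ modulo $\ell$, and vanishes at $0$ to an order divisible by $\ell$.
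Let $Q$ be the monic solution of least degree $k_0$. Then $Q(0)\ne0$, and subtracting multiples of
the $w^iQ$ shows that $\ker\Tc=Q\,\CC[w]$. Theorem~\ref{thm:mult} gives
\begin{equation}\label{dimE}
\dim\big(\Ec\cap W_{k_0+j\ell}\big)=\binom dj,\qquad d=\frac{\La-2k_0}\ell .
\end{equation}
Following \cite{fm2}, introduce the rational function of $w=z^\ell$
\begin{equation}\label{Y}
Y(w)=\frac{p^{-k_0}}{\ell}\sum_{j=0}^{\ell-1}\frac{\Delta(p^jz)}{Q(p^jz)\,Q(p^{j-1}z)}.
\end{equation}
Its leading term at infinity is $w^d$, and $Y(0)\ne0$.

\begin{prop}\label{prop:simple}
The function $Y$ is a polynomial with $d$ distinct roots.
\end{prop}

\begin{proof}
Take $k=k_0+\ell$ if $d>0$, and $k=k_0$ if $d=0$. We vary the twist, setting $\nu=e^{i\delta}$ with $\delta$ real.
By Lemma~\ref{lem:herm} and Rellich's theorem \cite[Ch.~II, \S6]{k}, the space $W_k^*$ has a basis
of eigenvectors which is analytic in $\delta$ near $0$. Consider one of them, $\phi_\delta$, with
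$\phi_0\in\Ec_k(t)$. Let $\Tc_\delta$ and $\Tc'_\delta$ be its Baxter operators.
By Theorem~\ref{thm:mult} they have solutions $f_\delta\in\CC[z]_{\leqslant k}$ and
$g_\delta\in\CC[z]_{\leqslant\La-k}$. We can choose these to be analytic in $\delta$ and nonzero at $\delta=0$. Then
$f_0=QR$ and $g_0=QR'$ with $R,R'\in\CC[w]$.

By Lemma~\ref{lem:wr}, $\Wr(f_\delta,g_\delta)=c_\delta\Delta$ for a scalar $c_\delta$. Divide by
$f_\delta(z)f_\delta(z/p)$ and sum over the orbit. The sum telescopes, giving
\[
c_\delta\sum_{j=0}^{\ell-1}\frac{\nu^{-j}\Delta(p^jz)}{f_\delta(p^jz)f_\delta(p^{j-1}z)}
=\nu\,(1-\nu^{-\ell})\,\frac{g_\delta(z/p)}{f_\delta(z/p)}.
\]
So for small $\delta\ne0$ the sum is proportional to $g_\delta(z/p)/f_\delta(z/p)$.
In the limit, $Y/R^2$ is proportional to $R'/R$. Hence $Y$ is a nonzero multiple of $RR'$, and is a polynomial.

Let $d>0$. Then $\deg R\leqslant1$ and $\deg R'\leqslant d-1$, so we may take $R=w-w_0$ for a root $w_0$ of $Y$.
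The vectors $\phi_0$ obtained in this way form a basis of the $d$-dimensional space $\Ec_k(t)$.
It therefore suffices to show that $w_0$ determines $\phi_0$ up to a scalar.

Let $\dot\Tc$ be the derivative of $\Tc_\delta$ at $0$. It is $\CC[w]$-linear. Put $\eta=\dot\Tc Q\in\Cc_k$ and
$I=\Tc(\CC[z]_{\leqslant k})$, so that $\dim I=k-1$. We first show that $\eta\notin I$.
Otherwise there is $Q_\delta=Q+\delta\dot Q$ of degree at most $k$ with $\Tc_\delta Q_\delta=O(\delta^2)$.
By \eqref{green} and Lemma~\ref{lem:wr},
\[
\Wr(Q_\delta,g_\delta)=c'_\delta\,\Delta+O(\delta^2)
\]
for a scalar $c'_\delta$. The constant term of the left hand side is $(\nu-1)Q_\delta(0)g_\delta(0)$.
It has exact order $\delta$, because $Q(0)R'(0)\ne0$. On the other hand, the coefficient of $z^\La$ contains
the factor $\nu p^{k-\La}-p^{-k}=O(\delta)$, and also the coefficient of $z^k$ in $Q_\delta$, which is $O(\delta)$
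since $\deg Q<k$. This gives $c'_\delta=O(\delta^2)$, a contradiction.

Divide $\Tc_\delta Q\wedge\Psi_{\phi_\delta}=0$ by $\delta$ and let $\delta\to0$. We get $\eta\wedge\Psi_{\phi_0}=0$.
So $\Psi_{\phi_0}$ spans $\bigwedge^k(I+\CC\eta)$, and $\phi_0$ is determined up to a scalar by the line of $\eta$ in $\Cc_k/I$.

The space $\Cc_k/I$ embeds in the $\CC[w]$-module $M=\CC[z]/\Tc\CC[z]$. Indeed, suppose that $\Tc f\in\Cc_k$ and $\deg f>k$.
Then $\deg f\equiv k$ modulo $\ell$ by \eqref{ends}, and we can lower the degree of $f$ by subtracting an element of $\ker\Tc$.
Differentiating $\Tc_\delta f_\delta=0$ shows that $(w-w_0)\eta=0$ in $M$.

It remains to see that the kernel of $w-w_0$ on $M$ is at most a line.
The module $M$ is finitely generated, and has rank one since $\ker\Tc$ does.
So we must check that $\dim M/(w-w_0)M\leqslant2$. This dimension is that of the kernel of $\Tc$
on the functions on the orbit $\{z\mid z^\ell=w_0\}$. The zeros of $P$ are positive, so the orbit contains at most
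one of them. Choose $z_0$ in the orbit so that $P$ does not vanish at its other points. The equation $\Tc f=0$ then
determines $f$ on the whole orbit from $f(z_0)$ and $f(pz_0)$.
\end{proof}

To compute the highest weight of $\Ec$ we move $q$ away from the root of unity.
For a monic polynomial $Q$ of degree $k$, set $\mu=\La-2k$ and expand at infinity:
\begin{equation}\label{ym}
\frac{p^{-k}\Delta(z)}{Q(z)Q(z/p)}=\sum_{m\geqslant0}y_mz^{\mu-m},\qquad y_0=1.
\end{equation}

\begin{prop}\label{prop:hw}
Assume \eqref{herm}, and let $p$ not be a root of unity. Let $1\leqslant m\leqslant\mu$ and $\nu=p^{\mu-m}$.
If $\phi\in\Ec_k(t)$ and $\Tc Q=0$ for a monic polynomial $Q$ of degree $k$, then
\[
\phi\,E_1^{(m)}E_0^{(m)}=(-q^{\la-1})^m\,y_m\,\phi.
\]
\end{prop}

The proof is a direct calculation, given in Appendix~\ref{app}. For regular Bethe vectors, the
resulting highest weight was first obtained by Deguchi~\cite{d} in a different way.

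\subsection{Irreducibility and completeness}

Let $\CC^2(a)$ denote the two-dimensional module over $\sll_2[x,x^{-1}]$ obtained by evaluation at $x=a$.

\begin{thm}\label{thm:fm}
Assume \eqref{herm}, and let $p$ be a root of unity of order $\ell$. Let $\Ec$ be any eigenspace of $T_1(z)$ in
$W^\circ$, and let $w_1,\dots,w_d$ be the roots of its polynomial \eqref{Y}.
Then the numbers $a_s=-(-q^{\la-1})^\ell w_s$ are distinct and positive, and
\[
\Ec\cong\CC^2(a_1)\ot\dots\ot\CC^2(a_d).
\]
In particular, $\Ec$ is an irreducible module over the loop algebra.
\end{thm}

\begin{proof}
By \eqref{dimE}, $\dim\Ec=2^d$, and $\Ec\cap W_{k_0}$ is spanned by a highest weight vector $v$ with $hv=dv$.
By \cite{cp}, the irreducible quotient of the submodule generated by $v$ is a tensor product of evaluation
modules of highest weights $m_i$ at distinct nonzero points $b_i$, with $\sum m_i=d$.
Form the list in which $b_i$ occurs $m_i$ times. Then $e_1^ne_0^n/n!^2$ acts on $v$ by the $n$-th elementary
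symmetric function of the list. This is immediate when all $m_i=1$, and the general case follows by
embedding in a tensor product of two-dimensional modules.

Fix $1\leqslant n\leqslant d$, and put $m=n\ell$ and $k=k_0$. Let $q$ move on the unit circle, with $\nu=p^{\mu-m}$.
At the given root of unity this value of $\nu$ is $1$. There $t$ has algebraic multiplicity one in $W_{k_0}^*$,
by \eqref{dimE} and normality. So it deforms continuously, together with its eigenvector $\phi$.
The kernel of $\Tc$ on $\CC[z]_{\leqslant k_0}$ stays nonzero by Theorem~\ref{thm:mult}, and stays one-dimensional by
semicontinuity. Hence $Q$ deforms continuously too. Apply Proposition~\ref{prop:hw} and pass to the limit.
By \eqref{div}, and since $\phi(v)\ne0$, we obtain
\[
\frac{e_1^ne_0^n}{n!^2}\,v=(-q^{\la-1})^{n\ell}\,y_{n\ell}\,v.
\]
By \eqref{Y} and \eqref{ym}, we have $Y(w)=\sum_{n=0}^dy_{n\ell}w^{d-n}$. So the list is $a_1,\dots,a_d$.
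These numbers are distinct by Proposition~\ref{prop:simple}. Therefore all $m_i=1$,
the irreducible subquotient has dimension $2^d$, and it is the whole of $\Ec$.

Finally, $e_1^\dagger=e_0$. The Hermitian operator $[e_1,e_0]$ has the eigenvalues $\pm a_1\pm\dots\pm a_d$,
so the $a_s$ are real. The operators $e_1^ne_0^n$ are positive semidefinite, so all elementary symmetric
functions of the $a_s$ are nonnegative. As the $a_s$ are nonzero, they are positive.
\end{proof}

\begin{cor}\label{cor:compl}
Keep the assumptions of Theorem~\ref{thm:fm}.

{\rm(i)} Every operator on $W^\circ$ which commutes with $T_1(z)$ lies in the algebra generated by
the loop algebra and the coefficients of $T_1(z)$.

{\rm(ii)} The space $W^\circ$ is a direct sum of irreducible multiplets with distinct eigenvalues.
Those with highest weight vector in $W_k$ correspond bijectively to the monic polynomials $Q$ of degree $k$ with
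the following properties: $Q(0)\ne0$, the polynomial $Q$ has no nonconstant factor in $\CC[z^\ell]$, and
\[
t(z)=\frac{P(p^\la z)Q(z/p)+P(z)Q(pz)}{Q(z)}
\]
is a polynomial for which $P(z)$ divides $\det J(z)$. If $d=(\La-2k)/\ell\geqslant0$, their number is
\[
\dim W_k+\sum_{i\geqslant1}(-1)^i\,\frac{d+2i}{d+i}\binom{d+i}{i}\dim W_{k-i\ell}.
\]
\end{cor}

\begin{proof}
The projections onto the eigenspaces are polynomials in the coefficients of $T_1(z)$. So (i) follows from
Theorem~\ref{thm:fm} and Burnside's theorem.

We have seen that each multiplet gives a polynomial $Q$ as in (ii). Conversely, given such a $Q$, the polynomial $t$
is admissible. By \eqref{ends}, $\ker\Tc$ is a cyclic $\CC[w]$-module, and $Q$ must generate it. So $r=0$ for $W_k$.
Then $r'=\dim H\geqslant0$, and $t$ is an eigenvalue.
A multiplet has the character $(x+x^{-1})^d$ with respect to $h$. The formula follows by expanding each
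$x^j+x^{-j}$ in the character of $W^\circ$ in powers of $x+x^{-1}$.
\end{proof}

\begin{remark}
For the homogeneous spin $1/2$ chain with $\xi_s=1$, $N=6$ and $\ell=3$, the vacuum has $Q=1$ and $Y=w^2-20w+1$.
Its multiplet meets $W_0,W_3,W_6$ in dimensions $1,2,1$. By Corollary~\ref{cor:compl}, the other $18$ eigenvalues
on $W_3$ are simple.
\end{remark}

\appendix
\section{Proof of Proposition~\ref{prop:hw}}\label{app}

We may assume that $\phi\ne0$. By \eqref{adm} and the choice of $\nu$, the lowest coefficient of $\Tc z^j$,
that of $z^j$, is
\[
b_j=P(0)(p^{-j}-1)(1-\nu p^j)=P(0)(q-q^{-1})^2q^{\mu-m}\,[j]\,[\mu-m+j].
\]
It is nonzero for $j\geqslant1$, so these $\Tc z^j$ are linearly independent. The coefficient of $z^{N+k+j}$ in
$\Tc z^{k+j}$ is
\[
c_j=p^{\La-k}(p^{-j}-1)(1-p^{j-m}).
\]
By the adjoint of \eqref{ps}, the element $\phi'=\phi E_1^m\in W_{k+m}^*$ satisfies $\phi'T_\nu(z)=t(z)\phi'$.
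By Proposition~\ref{prop:wedge} we can normalize $\phi$ so that, for some scalar $\gamma$,
\begin{equation}\label{two}
\Psi_\phi=\Tc z\wedge\dots\wedge\Tc z^k,\qquad
\Psi_{\phi'}=\gamma\;\Tc z\wedge\dots\wedge\Tc z^{k+m}.
\end{equation}

To find $\gamma$, evaluate $\psi_\phi$ and $\psi_{\phi'}$ at the origin. This gives
\[
\phi\big(B(0)^k\Omega\big)=b_1\cdots b_k,\qquad\phi'\big(B(0)^{k+m}\Omega\big)=\gamma\,b_1\cdots b_{k+m}.
\]
Now $B(0)=\beta_0F_1$ and $E_1F_1^j\Omega=[j][\La-j+1]F_1^{j-1}\Omega$. As $j$ runs over $k+1,\dots,k+m$, the numbers
$\La-j+1$ and $\mu-m+j$ run over the same set. Hence
\begin{equation}\label{gamma}
\gamma=\Big(\frac{\beta_0\,q^{m-\mu}}{(q-q^{-1})^2P(0)}\Big)^m .
\end{equation}

Next, take the coefficient of $\prod_{i=1}^mx_{k+i}^{N+k+i-1}$ in $\Psi_{\phi'}$. By \eqref{beta}, it equals
$\beta_\infty^m\Psi_{\phi'E_0^m}$. The polynomials $\Tc z,\dots,\Tc z^k$ have degree less than $N+k$, so \eqref{two} gives
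\begin{equation}\label{Gam}
\beta_\infty^m\,\phi'E_0^m=\gamma\,\Gamma\,\phi.
\end{equation}
Here $\Gamma$ is the determinant of the $m\times m$ matrix whose $(i,j)$ entry is the coefficient of $z^{N+k+i-1}$ in $\Tc z^{k+j}$.
Since $c_m=0$ and $c_1,\dots,c_{m-1}\ne0$, there is a monic $f$ of degree $k+m$ in the span of $z^{k+1},\dots,z^{k+m}$
such that $\Tc f=\theta z^{N+k}+(\text{lower terms})$ for some $\theta$. Column operations then show that
\[
\Gamma=(-1)^{m-1}\theta\,c_1\cdots c_{m-1}=\theta\,p^{(\La-k)(m-1)}\prod_{j=1}^{m-1}(1-p^{-j})^2 .
\]

It remains to find $\theta$. Write $f=Qs$, and define the rational function $u$ by
\begin{equation}\label{su}
s(z)-s(z/p)=u(z)\,\frac{\Delta(z)}{Q(z)Q(z/p)} .
\end{equation}
Since $\Tc Q=0$, we have
\[
Q\,\Tc f=P(p^\la z)\,\Delta(z)\,\big(\nu u(pz)-u(z)\big).
\]
Thus $\nu u(pz)-u(z)=\theta p^{-\La}z^{-\mu}+(\text{lower terms})$ at infinity. Expand $u=\sum_{i\geqslant0}u_iz^{m-\mu-i}$.
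The coefficient of $z^{m-\mu-i}$ in $\nu u(pz)-u(z)$ is $(p^{-i}-1)u_i$. So $u_i=0$ for $0<i<m$, and
$\theta=p^\La(p^{-m}-1)u_m$. Comparing the coefficients of $z^m$ and $z^0$ in \eqref{su} and using \eqref{ym}, we get
\[
1-p^{-m}=p^ku_0,\qquad u_0y_m+u_m=0.
\]
Hence $\theta=p^{\La-k}(1-p^{-m})^2y_m$, and
\[
\Gamma=q^{2(\La-k)m-m(m+1)}(q-q^{-1})^{2m}\,[m]!^2\,y_m .
\]
By \eqref{beta} and \eqref{gamma},
$\gamma/\beta_\infty^m=\big({-}q^{m-\mu-\La+\la}\big)^m(q-q^{-1})^{-2m}$. Substituting in \eqref{Gam}, we obtain
$\phi E_1^mE_0^m=(-q^{\la-1})^m[m]!^2y_m\,\phi$, as required.\qed

\end{document}
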